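\documentclass[11pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\cH}{\mathcal H}\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}\newcommand{\eu}{\mathrm e}
\newcommand{\one}{\mathbf 1}\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cost}{cost}

\title{A sharper tripartite matching theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The tripartite matching theorem of Joos, Mubayi and Smith finds a conflict-free matching that covers a prescribed vertex set with the help of a few reserve edges. For $k$-graphs of degree $d$ and codegree $d^{1-\eps}$, we lower the proportion of reserve edges from $d^{-\eps^4}$ to $d^{-\eps/(k-1)+o(1)}$. Our theorem allows weights, uses higher codegrees, and tolerates conflicts of logarithmic degree with a sharp constant. One version needs neither a bound on the number of vertices nor polynomially small codegrees. The other passes the square-root barrier of the nibble, and improves known bounds even when there are no conflicts.

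As an application, we show that linear hypergraphs can be coloured at the shattering threshold, as conjectured by Dhawan, Methuku and Vo.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cH$ be a $k$-graph whose degrees are all close to $d$. Frankl and R\"odl~\cite{FR} and Pippenger (see~\cite{PS}) showed that $\cH$ has an almost perfect matching if its codegrees are $o(d)$, and Kahn~\cite{Kahn} proved a weighted version. The number of uncovered vertices was studied by Kostochka and R\"odl~\cite{KR}, by Vu~\cite{Vu}, and recently by Gould and Kelly~\cite{GK}. If any $j$ vertices lie in at most $\Delta_j$ edges and $\cH$ is sufficiently regular, then Gould and Kelly leave uncovered a proportion
\begin{equation}\label{eq:GK}
\max_{2\le j\le k}\,(\Delta_j/d)^{1/\max\{2,j-1\}},
\end{equation}
up to a subpolynomial factor. They regard this as the limit of the pure nibble method. For $k\ge4$ and bounds in terms of $\Delta_2$ alone, Kang, K\"uhn, Methuku and Osthus~\cite{KKMO} gain a further small power by augmenting the matching.

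A \emph{conflict} is a set of edges that must not all appear in the matching. Delcourt and Postle~\cite{DP22} and Glock, Joos, Kim, K\"uhn and Lichev~\cite{GJKKL} found almost perfect matchings avoiding a sparse family of conflicts. Applications often need a set $P$ of vertices to be covered completely, using a second hypergraph of reserve edges. This is achieved by the tripartite matching theorem of Joos, Mubayi and Smith~\cite{JMS}, and by the theorem on forbidden submatchings with reserves of Delcourt and Postle~\cite[Theorem~2.10]{DP24}, which has a spread version~\cite{LP}.

All these conflict-free results require codegrees at most $d^{1-\eps}$, and their bounds are far from~\eqref{eq:GK}. In~\cite{JMS} there are at most $\exp(d^{\eps^3})$ vertices, the normalised conflict degrees are bounded, and the reserve covers a proportion $d^{-\eps^4}$ of $P$. In~\cite{DP24} the number of vertices is free and the normalised conflict degrees may be $\alpha\log d$, but $\alpha$, which also governs the reserve, is a small unspecified constant. Gould and Kelly asked whether conflict-free matchings can attain~\eqref{eq:GK}.

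We show that they can, in the tripartite setting and with only a polylogarithmic loss. If the number of vertices is not too large, we also replace $\max\{2,j-1\}$ by $j-1$.

\subsection{Tripartite Matching Theorem}

We work with the following data; parallel edges are allowed.
\begin{enumerate}[(S1)]
\item Integers $k\ge1$, $\ell\ge2$, and disjoint finite sets $P,Q,R$. Put $V=P\cup Q$.
\item A hypergraph $\cH_1$ whose edges are non-empty subsets of $V$ of size at most $k$.
\item A hypergraph $\cH_2$, each edge of which consists of one vertex of $P$ and a subset of $R$.
\item A weight $x_e>0$ for each $e\in\cH:=\cH_1\cup\cH_2$.
\item Families $\cC,\cD$ of conflicts, each consisting of between $2$ and $\ell$ edges that are pairwise disjoint on $V$. Those in $\cC$ have at most one edge of $\cH_2$, and those in $\cD$ at least two. Every pair of edges that meet in $R$ but not in $P$ belongs to $\cD$.
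\item Parameters $\kappa\in\{1,2\}$, $\Gamma\ge0$, $0<\eta\le1/10$ and $N\ge\eu^{\Gamma}/\eta$.
\end{enumerate}
For a constant $A$, put
\begin{equation}\label{eq:delta}
L=(\log N)^A,\qquad \delta_j=\frac{\eta^{\max\{\kappa,j-1\}}}{\eu^{\Gamma}L}\quad(j\ge2),\qquad \delta=\delta_2 .
\end{equation}
The precise hypotheses are in Section~\ref{sec:cond}. Roughly, $x$ is a fractional matching of $\cH_1$ that covers $P$ up to an error $\eta$ and has $j$-wise codegrees at most $\delta_j$, while the conflicts have weighted degrees at most $\Gamma$ and codegrees at most $\delta$. If $\kappa=1$, then $N$ bounds the size of $\cH_1$. If $\kappa=2$, it bounds only the weight of the conflicts through a given set of edges.

\begin{theorem}\label{thm:main}
For all $k,\ell$ there exist $A,N_0$ such that the following holds in the above setup when $N\ge N_0$. If \textup{(H1)--(H3), (C1)--(C4), (D1)--(D3)} and \textup{(N$\kappa$)} hold, then $\cH$ has a $P$-perfect $(\cC\cup\cD)$-free matching with at most $10\eta|P|$ edges from $\cH_2$.
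\end{theorem}

In the unweighted setting of~\cite{JMS}, which we recall in Appendix~\ref{app:JMS}, this gives the following. The original theorem follows on taking $\nu=\eps^3$ with $\eps$ small.

\begin{corollary}\label{cor:JMS}
Let $k\ge2$ be the uniformity of $\cH_1$. There is $A'=A'(k,\ell)$ such that, whenever $0<\eps\le1$, $\nu>0$ and $\tau:=\eps/(k-1)-A'\nu>0$, the main theorem of~\cite{JMS} holds for $|P\cup Q|\le\exp(d^\nu)$ with $\eps^4$ replaced by $\tau$, both in the hypotheses and in the conclusion.
\end{corollary}

Section~\ref{sec:sharp} shows that for $\kappa=1$ the bound $10\eta|P|$ is optimal up to the factor $L$, and that the coefficient of $\Gamma$ in the exponent cannot be lowered. In particular, the exponent in Corollary~\ref{cor:JMS} is asymptotically optimal for $k=2$. The statement one would most like has $\delta_j=\eta/(\eu^\Gamma L)$ for every $j$ and no bound on the size of $\cH$. We do not prove this. For $k\ge3$ it would go far beyond what is known for linear hypergraphs without conflicts, and we also do not know whether $\kappa=1$ is possible with no size bound.

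\subsection{Notation}

We identify hypergraphs with their edge sets. Write $\cH_i(U)$ for the set of edges of $\cH_i$ containing the vertex or vertex set $U$. For a set $S$ of edges, put $x(S)=\sum_{e\in S}x_e$ and $x^S=\prod_{e\in S}x_e$. For a family $\mathcal G$ of sets of edges, put
\[
x[\mathcal G]=\sum_{F\in\mathcal G}x^F,\qquad \mathcal G/S=\{F\setminus S:S\subseteq F\in\mathcal G\}.
\]
For $y\in P$, let $\mathcal G_y$ consist of the members of $\mathcal G$ that contain an edge of $\cH_2(y)$. Let $V_P(D)$ be the set of vertices of $P$ covered by $D\cap\cH_2$. We abbreviate $S\cup\{e\}$ and $S\setminus\{e\}$ to $S+e$ and $S-e$, and ignore rounding where it is immaterial.

\subsection{This paper}

Section~\ref{sec:app} presents applications, whose proofs are in Appendix~\ref{app}. Section~\ref{sec:cond} lists the hypotheses of Theorem~\ref{thm:main} and discusses their sharpness. Section~\ref{sec:prep} contains a local lemma for random processes and some reductions, and Section~\ref{sec:proof} proves the theorem.

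\section{Applications}\label{sec:app}

\subsection{Conflict-free matchings and coverings}

Call a family $\cC$ of matchings of sizes $2,\dots,\ell$ in a hypergraph \emph{$(d,\ell,\alpha)$-sparse} if the following hold, where $e,f$ are \emph{partners} if $\{e,f\}\in\cC$.
\begin{itemize}
\item Each edge lies in at most $\ell d^{j-1}$ conflicts of size $j$.
\item For $2\le i<j$, any $i$ edges lie in at most $\alpha d^{j-i}$ conflicts of size $j$.
\item An edge has at most $\alpha d$ partners through any vertex, and two disjoint edges have at most $\alpha d$ common partners.
\end{itemize}
The results of~\cite{GJKKL,JMS} take $\alpha=d^{-\eps}$. We may take $\alpha$ to be a constant, as in Pippenger's theorem.

\begin{theorem}\label{thm:cover}
For $k,\ell\ge2$ there are $A,\alpha_0>0$ such that the following holds for $0<\alpha\le\alpha_0$ and $\eta=\alpha^{1/\max\{2,k-1\}}\log^A(1/\alpha)$. Let $\cH$ be a $k$-graph on any number $n$ of vertices, with degrees in $[(1-\alpha)d,d]$ and codegrees at most $\alpha d$, and let $\cC$ be $(d,\ell,\alpha)$-sparse. Then $\cH$ has a $\cC$-free matching missing at most $\eta n$ vertices. It also has a $\cC$-free covering in which at most $\eta n$ vertices are covered twice and none more often.
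\end{theorem}

Without conflicts, the case $\kappa=1$ removes the square root from~\eqref{eq:GK}.

\begin{theorem}\label{thm:plain}
For $k\ge2$ there is $A$ such that the following holds for large $n$. If a $k$-graph on $n$ vertices has degrees in $[(1-\eta)d,d]$ and $\Delta_j\le\eta^{j-1}d/\log^An$ for $2\le j\le k$, then it has a matching missing at most $10\eta n$ vertices.
\end{theorem}

For example, a regular $k$-graph of degree $\Omega(n^{k-1})$ has a matching missing only $(\log n)^{O(1)}$ vertices, whereas~\eqref{eq:GK} gives about $\sqrt n$.

\subsection{Colouring linear hypergraphs}

Dhawan, Methuku and Vo~\cite{DMV} proved the next bound for hypergraphs of girth at least five. For linear hypergraphs they proved it with $\Delta$ multiplied by $(4r-5)/(r-2)$, and conjectured that this factor is unnecessary. We confirm their conjecture. It includes Molloy's conjecture for $3$-graphs of girth at least four (see~\cite{DMV}).

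\begin{theorem}\label{thm:colour}
For fixed $r\ge3$, every linear $r$-graph of maximum degree at most $\Delta$ has chromatic number at most $(1+o(1))\big((r-1)\Delta/\log\Delta\big)^{1/(r-1)}$ as $\Delta\to\infty$.
\end{theorem}

\section{Conditions for the main theorem}\label{sec:cond}

For $e\in\cH$ define
\[
\cL_e=\{C-e:\ e\in C\in\cC,\ C-e\subseteq\cH_1\},\qquad \gamma_e=x[\cL_e].
\]

\subsection{Degree conditions on $\cH$}
\begin{enumerate}[(H1)]
\item $x(\cH_1(v))\le1$ for $v\in V$, and $x(\cH_1(y))\ge1-\eta$ for $y\in P$.
\item $x(\cH_1(U))\le\delta_j$ for $U\subseteq V$ with $|U|=j\in\{2,\dots,k\}$.
\item $\sum_{f\in\cH_2(y)}x_f\eu^{-\gamma_f}\ge1$ for $y\in P$.
\end{enumerate}
One should think of $\eu^{-\gamma_f}$ as the chance that the reserve edge $f$ is still usable after a matching of $\cH_1$ has been chosen.

\subsection{Boundedness conditions on $\cC$}
For all $e\in\cH$, $v\in V$ and non-empty $S\subseteq\cH_1$, we require:
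\begin{enumerate}[(C1)]
\item $\gamma_e\le\Gamma$;
\item $\sum_{F\in\cL_e,\,F\supsetneq S}x^{F\setminus S}\le\delta$;
\item $x(\{f\in\cH_1(v):\{f\}\in\cL_e\})\le\delta$;
\item $x(\{f:\{f\}\in\cL_e\cap\cL_{e'}\})\le1/L$ whenever $e,e'\in\cH_1$ are disjoint.
\end{enumerate}
The `mixed-bounded' variant in~\cite{JMS} does not impose (C3) for $e\in\cH_2$, and we make no claim about that case.

\subsection{Boundedness conditions on $\cD$}
For all distinct $y,y'\in P$ and non-empty $S\subseteq\cH_1$, we require:
\begin{enumerate}[(D1)]
\item $\sum_{D\in\cD_y}\eta^{|D\cap\cH_2|-1}x^D\le1/A$;
\item $x[(\cC\cup\cD)_y/S]\le1/L$;
\item $x[\cD_y\cap\cD_{y'}]\le1/L$.
\end{enumerate}
By (S5), these include the conditions on degrees and codegrees in $R$.

\subsection{Size conditions}
We require the first of the following if $\kappa=1$, and the second if $\kappa=2$.
\begin{enumerate}[(N1)]
\item $|V|+|\cH_1|\le N$.
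\item $x[(\cC\cup\cD)/S]\le N$ for every non-empty $S\subseteq\cH$.
\end{enumerate}
The theorem of Delcourt and Postle~\cite[Theorem~2.10]{DP24}, for degree $d$ and codegrees $d^{1-\beta}$, is the case where $\kappa=2$, $N=d$, $\eta=d^{-\beta/(2k)}$ and $\Gamma$ is a small multiple of $\log d$. The weights are then $1/d$ on $\cH_1$ and $\eu^\Gamma/|\cH_2(y)|$ on $\cH_2(y)$.

\subsection{Sharpness}\label{sec:sharp}
Let $\kappa=1$. First, for $k\ge2$, let $\cH_1$ be the complete $k$-graph on $P$, where $|P|\equiv1\pmod k$, and let $\cH_2$ consist of singletons. With uniform weights the hypotheses hold for some $\eta=O(L/|P|)$, and one reserve edge is needed. So $10\eta|P|$ cannot be replaced by $o(\eta|P|/L)$.

Second, join $P$ completely to $Q$ and to $R$, where $|Q|=(1-\eta)|P|$ and $|R|=\eta|P|-1$, with weights $1/|P|$ and $1/|R|$. There is no $P$-perfect matching, although the sum in (D1) is about $1$.

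Third, the theorem fails if $\Gamma$ in~\eqref{eq:delta} and $\gamma_f$ in (H3) are multiplied by $1-\eps$ for a fixed $\eps>0$. Let $d$ be large, and put $\Gamma=\log d+3\log\log d$, $\eta=\log^{-2}d$ and $N=d^5$.
\begin{itemize}
\item Take a set $P_1$ of $\Gamma d$ vertices, each in $d$ singleton edges of $\cH_1$. In $\cH_2$, join $P_1$ completely to a set $R$ of size $2A\eta|P_1|$, with weights $1/|R|$.
\item Add to $\cH_1$ a further $d^2$ disjoint complete bipartite graphs, each with $d$ vertices in $P$ and $(1-\eta)d$ in $Q$. All edges of $\cH_1$ have weight $1/d$.
\item Give each vertex of $P\setminus P_1$ $d$ singleton reserve edges of weight $\eu^{(1-\eps)\Gamma}/d$. Make each of these conflict with one independent, uniformly random $\cH_1$-edge at each vertex of $P_1$.
\end{itemize}
With high probability no edge of $\cH_1$ conflicts with more than $\log d$ reserve edges at any vertex, and then the weakened hypotheses hold. A $P$-perfect matching must cover all but $|R|$ vertices of $P_1$ using $\cH_1$, which can be done in $\exp(O(d\log^2d))$ ways. For each way, a vertex of $P\setminus P_1$ has a usable reserve edge with probability at most $d\eu^{-\Gamma+o(1)}=o(\eta)$. By Markov's inequality, each bipartite graph contains $\eta d$ such vertices with probability at most $1/2$, independently of the others. A union bound shows that with high probability there is no $P$-perfect conflict-free matching.

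This example uses conflicts involving reserve edges. For conflicts inside $\cH_1$ our constant corresponds to the shattering threshold, which is not known to be optimal.

\section{Preparation for the proof}\label{sec:prep}

In Sections~\ref{sec:prep} and~\ref{sec:proof}, constants in $O(\cdot)$ depend only on $k,\ell$. We take $A$ large in terms of $k,\ell$, and then $N$ large in terms of $A$. Put
\[
\Lambda=\log N,\quad \theta=\Lambda^{-2},\quad m=\lceil\Lambda^4\rceil,\quad \phi=\Lambda^{-9},\quad T=\log(1/\eta),\quad K=\eu^{\Gamma+3}.
\]
Note that $\Gamma,T\le\Lambda$. We write $a\lesssim b$ or $a=\tilde O(b)$ if $a\le\Lambda^{O(1)}b$. Thus $\sqrt L$ exceeds every factor hidden by this notation.

\subsection{Standard tools}

We use the Lov\'asz Local Lemma in the following form (see~\cite[Lemma~4.3]{JMS}). Consider finitely many events, each determined by some of a set of independent variables. If for each event the events sharing a variable with it, itself included, have total probability at most $1/4$, then with positive probability none occurs.

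We also use McDiarmid's inequality~\cite{McD}: if changing the $i$th of some independent variables changes $p$ by at most $c_i$, then $\mathbb P[|p-\mathbb Ep|\ge a]\le2\exp(-2a^2/\sum c_i^2)$.

\subsection{A local lemma for processes}

Consider a process on $[0,T]$ that follows a smooth differential equation between a bounded number of jumps. The jumps have finitely many types, and type $h$ occurs at a rate $w_h$ depending on the time and the whole state. For a piecewise smooth function $Z$ of time and state, let $Z^h$ be its value after a jump of type $h$, and define its \emph{drift} by
\[
\cA Z=\dot Z+\sum_hw_h(Z^h-Z).
\]
The next proof uses Shearer's polynomial~\cite{She} as a potential. Harvey, Srivastava and Vondr\'ak~\cite{HSV} used it in a related way to round independent variables.

\begin{lemma}\label{lem:LLL}
Let $(Z_i)_{i\in I}$ be finitely many non-negative functions of time and state. Suppose there is a graph on $I$, of maximum degree at most $\Delta$ with $\Delta\ge1$, in which for each $h$ the indices $i$ such that a jump of type $h$ can change $Z_i$ form a clique. Suppose that $Z_i(0)\le1/(\eu(\Delta+1))$ for all $i$. Suppose finally that, as long as all the $Z_i$ have stayed below $1$, the process is defined and bounded and $\cA Z_i\le0$ for all $i$. Then with positive probability $Z_i(t)<1$ for all $i\in I$ and $t\le T$.
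\end{lemma}

\begin{proof}
For $J\subseteq I$ let $\Xi_J(z)=\sum_{J'}\prod_{i\in J'}(-z_i)$, summed over independent sets $J'\subseteq J$, and put $\Xi=\Xi_I$. If $i\in J$ has closed neighbourhood $I_i$, then
\[
\Xi_J=\Xi_{J-i}-z_i\,\Xi_{J\setminus I_i}.
\]
Let $\mathcal S=\{z\ge0:\Xi_J(z)>0\text{ for all }J\}$. On $\mathcal S$ we have $\Xi\le\Xi_J\le1$, $z_i<1$ and $\partial_i\Xi=-\Xi_{I\setminus I_i}<0$. At $z=Z(0)$, induction on $|J|$ gives $\Xi_J\ge\frac{\Delta}{\Delta+1}\Xi_{J-i}>0$, because the induction hypothesis implies $\Xi_{J\setminus I_i}\le\eu\,\Xi_{J-i}$. Hence $Z(0)\in\mathcal S$.

Since $\Xi\le\Xi_J$ on $\mathcal S$, a continuous non-negative path can first leave $\mathcal S$ only at a point where $\Xi=0$. No monomial of $\Xi$ contains two variables of a clique, so $\Xi$ is affine on the segment from $Z$ to $Z^h$. Thus, if $t_*$ is the time at which $Z$ leaves $\mathcal S$, then $\Xi(Z(t_*))\le0$, whether it leaves continuously or by a jump. The same affineness gives $\cA\,\Xi(Z)=\sum_i\partial_i\Xi(Z)\,\cA Z_i\ge0$ before $t_*$. By Dynkin's formula,
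\[
0<\Xi(Z(0))\le\mathbb E\,\Xi(Z(\min\{T,t_*\}))\le\mathbb P[t_*>T].\qedhere
\]
\end{proof}

\subsection{Reductions}

Call two edges \emph{neighbours} if they meet in $V$ or lie in a common conflict. Put $\sigma_v=1-x(\cH_1(v))$ for $v\in V$. The proof below uses repeated random halving, a standard device (see, for example,~\cite{LS}), and the idea from~\cite{GJKKL} of forbidding pairs of edges that share many conflicts.

\begin{lemma}\label{lem:reduce}
In proving Theorem~\ref{thm:main} we may replace its hypotheses by the following.
\begin{enumerate}[\upshape(R1)]
\item $|P|\ge L/\eta$. If $\kappa=1$, then $|V|+|\cH|\le N^{O(1)}$. If $\kappa=2$, then each edge has at most $N^{O(1)}$ neighbours.
\item $\sigma_v\ge\eta$ for $v\in V$, and $\sigma_y\le4\eta$ for $y\in P$.
\item There are numbers $\gamma_e\in[0,\Gamma]$ with $x[\cL_e]\le\gamma_e+2$, for which the sum in \textup{(H3)} is at least $1/2$.
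\item \textup{(H2), (C2)} and \textup{(D1)--(D3)} hold with their bounds doubled, and the left side of \textup{(C3)} is $\tilde O(\delta)$.
\item Certain disjoint pairs of edges of $\cH_1$, called \emph{close}, are conflicts. The edges close to a given edge have total weight $\tilde O(\delta)$. All other disjoint pairs $e,e'\in\cH_1$ satisfy $x[\cL_e\cap\cL_{e'}]\le2\phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix the numbers $\gamma_e$ at their original values. Decrease the weights on $\cH_2$ until (H3) holds with equality. Then replace the instance by $\lceil L/\eta\rceil$ disjoint copies. This affects only (N1), whose bound becomes $N^{O(1)}$, and the conclusion for the union implies it for some copy.

\emph{The case $\kappa=1$.} Fix $y\in P$. Only the $N^{O(1)}$ sums in (H3) and (D1)--(D3) involve the vector $(x_f)_{f\in\cH_2(y)}$, and they are affine in it. By Carath\'eodory's theorem, some non-negative vector with $N^{O(1)}$ non-zero entries gives all these sums the same values. Making this replacement for each $y$ in turn and deleting edges of weight zero gives (R1).

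\emph{The case $\kappa=2$.} For a very large power of two $n$, replace each edge $e$ by $\lfloor nx_e\rfloor$ parallel copies of weight $1/n$, and each conflict by all its copies. It suffices to treat this instance, and its sums differ from the original ones by at most $N^{-k-4}$.

While $n\ge N^{3k+12}$, delete each edge independently with probability $1/2$ and double the remaining weights, so that $n$ is halved. We claim that this can be done so that every sum $p$ in the hypotheses changes by at most $n^{-1/3}$. The total change is then $O(N^{-k-4})$. Since $\eta$ and all the numbers $\delta_j$, $1/L$, $1/A$ are at least $N^{-k-2}$, the hypotheses continue to hold up to a negligible error, and we may assume this in proving the claim.

Each $p$ is a multi-affine polynomial in the weights, of degree at most $\ell$ and with coefficients in $[0,1]$, so its expectation is unchanged. We have $p=O(N)$ and $\partial_ep=O(N)$, either by linearity or by (N2). Also $\sum_e\partial_ep\le\ell np$. One random choice changes $p$ by $O(\partial_ep/n)$, so McDiarmid's inequality applies with $\sum c_e^2=O(N^2/n)$. It bounds the probability of a change exceeding $n^{-1/3}$ by $\exp(-n^{1/6})$. By (H1), (H3) and (N2), each vertex of $V$ lies in $n^{O(1)}$ edges and each edge in $n^{O(1)}$ conflicts. Hence each sum shares variables with $n^{O(1)}$ others, and the Local Lemma proves the claim. At the end $n\le N^{O(1)}$, which gives (R1).

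\emph{Both cases.} Multiplying the weights on $\cH_1$ by $1-2\eta$ gives (R2). Now $x[\cL_e]\le\gamma_e+1$, and the other upper bounds hold when doubled. Call disjoint $e,e'\in\cH_1$ close if $x[\cL_e\cap\cL_{e'}]>\phi$. By (C4), sets of size at least two contribute more than $\phi/2$ to this sum. For $|F|\ge2$, condition (C2) applied to some $g\in F$ and $S=F-g$ shows that the edges $e'\in\cH_1$ with $F\in\cL_{e'}$ have total weight at most $2\delta$. So the edges close to $e$ have total weight at most $4(\Gamma+1)\delta/\phi\lesssim\delta$. Add all close pairs to $\cC$. This adds singletons of total weight $\tilde O(\delta)$ to each $\cL_e$ with $e\in\cH_1$, and close edges already had a common neighbour. Thus (R1)--(R5) hold.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We assume (R1)--(R5), and read (H2), (C2), (C3) and (D1)--(D3) in the sense of (R4).

\subsection{Proof outline}

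We grow a matching in $\cH_1$ in continuous time. Each edge has a weight, which is the rate at which it is chosen. The weight drops to zero when the edge becomes unavailable, and grows in the meantime at the rate that compensates for this risk. Such rescaling goes back to the weighted nibble, and the form closest to ours is in the work of Blikstad, Svensson, Vintan and Wajc~\cite{BSVW} on online edge colouring.

After each choice we correct the weights so that, together with some slack at each vertex, they form an exact fractional perfect matching. For $\kappa=2$ each vertex absorbs its own error into its slack. For $\kappa=1$ we use the least-squares correction, in which the errors largely cancel.

The weights are controlled by upper bounds on certain polynomials, which we obtain from high moments in the spirit of Kim and Vu~\cite{KV}. Lemma~\ref{lem:LLL} gives a trajectory on which all these bounds hold. As in~\cite{JMS}, we then cover the rest of $P$ by random reserve edges.

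\subsection{The process}

For $v\in V$, introduce a \emph{slack edge} $\bar v=\{v\}$, which is in no conflict and is never chosen. Let $\cH_1^+$ be $\cH_1$ together with the slack edges. We build a matching $\cM\subseteq\cH_1$, initially empty, during $[0,T]$. Each $h\in\cH_1$ is added to $\cM$ at the rate $w_h$ defined in~\eqref{eq:w}. Sums over $h$ are always over $\cH_1$. Let
\[
\cB(e)=\{h\in\cH_1:\ h\in F\text{ and }F-h\subseteq\cM\text{ for some }F\in\cL_e\},
\]
with $\cB(\bar v)=\emptyset$. For $f,g\in\cH_1^+$ write $f\sim g$ if $f\cap g\ne\emptyset$ or $g\in\cB(f)$. This relation is symmetric. Put $\cK(f)=\{h\in\cH_1:h\sim f\}$.

The \emph{tracker} of a time-dependent set $\cK\subseteq\cH_1$ is the variable $W$ that starts at $1$, satisfies $\dot W=w(\cK)W$ between jumps, and drops to $0$ when an edge currently in $\cK$ is chosen. Let $W_f$ track $\cK(f)$ for $f\in\cH_1^+$, let $B_e$ track $\cB(e)$ for $e\in\cH$, and put $Y_v=W_{\bar v}$. Call $f$ \emph{alive} if $W_f>0$. Clearly
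\begin{equation}\label{eq:W}
W_f\le B_f\prod_{v\in f}Y_v\qquad(f\in\cH_1).
\end{equation}
The weights are
\begin{equation}\label{eq:w}
w_f=\eu^{-t}x_f\rho_fW_f\quad(f\in\cH_1),\qquad w_{\bar v}=\sigma_v\rho_{\bar v}Y_v\quad(v\in V).
\end{equation}
Here the correction factor $\rho_f$ starts at $1$, is multiplied by $1+c_f^h$ when $h$ is chosen, and satisfies $\dot\rho_f=-\rho_f\sum_hw_hc_f^h$ between jumps. Only alive edges are chosen, so $\cM$ is always a $\cC$-free matching.

It remains to define $c_f^h$. It is $0$ unless $f,h$ are alive and $f\not\sim h$. For alive $h$ and uncovered $v\notin h$, we require
\begin{equation}\label{eq:balance}
\sum_{f\in\cH_1^+(v)}w_fc_f^h=b_v^h,\qquad\text{where}\quad b_v^h:=\sum_{f\in\cH_1^+(v),\,f\sim h}w_f .
\end{equation}
If $\kappa=2$, put $c_{\bar v}^h=b_v^h/w_{\bar v}$, and let all other corrections be $0$. If $\kappa=1$, consider the matrix
\[
G_h=\sum_{f\in\cH_1^+,\,f\not\sim h}w_f\one_f\one_f^{\mathsf T},
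\]
indexed by the uncovered vertices outside $h$, where $\one_f$ is the indicator vector of $f$. The slack edges make it positive definite. Put $\mathbf a^h=G_h^{-1}\mathbf b^h$ with $\mathbf b^h=(b_v^h)_v$, and let $c_f^h=\mathbf a^h(f)$ for alive $f\not\sim h$. Here and below $\mathbf a(f)$ means $\sum_{v\in f}a_v$. In both cases~\eqref{eq:balance} holds, and the process is defined while the $\rho_f$ remain positive and finite.

\begin{lemma}\label{lem:exact}
Every uncovered vertex $v$ satisfies $w(\cH_1^+(v))=1$. Hence $Y_v\le\eu^t$ for all $v$.
\end{lemma}

\begin{proof}
The sum $s_v=w(\cH_1^+(v))$ starts at $1$. By~\eqref{eq:balance}, choosing $h\not\ni v$ does not change it. Between jumps,
\[
\dot s_v=-w(\cH_1(v))+\sum_hw_h\sum_{f\ni v,\,f\sim h}w_f-\sum_{h\not\ni v}w_hb_v^h=(s_v-1)\,w(\cH_1(v)).
\]
So $s_v=1$ throughout, and $\dot Y_v\le Y_v$.
\end{proof}

\subsection{Test functions}

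Let $X_S$ be the indicator of $S\subseteq\cM$, and write $X_g=X_{\{g\}}$. An \emph{object} $O$ is either an edge of $\cH_1$ or a set of at most $\ell$ vertices; in the second case put $W_O=\prod_{v\in O}Y_v$. A \emph{test} is a function $\omega(S,O)\ge0$ of a set $S\subseteq\cH_1$ with $|S|\le2\ell$ and an object $O$. Its value at time $t$ is
\[
\Phi_\omega(t)=\sum_{S,O}\omega(S,O)X_SW_O .
\]

A \emph{history} is a triple $(S_0,U_0,F_0)$ with $S_0,F_0\subseteq\cH_1$ and $U_0\subseteq V$, each of size at most $2(k+\ell)m$. An edge is \emph{fresh} if it avoids $U_0$ and is close to no edge of $F_0$. For $s\in(0,T]$, put
\[
\cost(O)=\begin{cases}1&\text{if $O$ is a fresh edge},\\ K\eu^{s|O\cap U_0|}&\text{if $O$ is any other edge},\\ \eu^{s|O\cap U_0|}&\text{if $O$ is a set of vertices}.\end{cases}
\]
With $\beta_s=(1+\theta)(1-\eu^{-s})$, define
\[
\|\omega\|_s=\max_{(S_0,U_0,F_0)}\ \sum_{S,O}\omega(S,O)\,\beta_s^{|S\setminus S_0|}x^{S\setminus S_0}\cost(O).
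\]

Partition $P$ into \emph{blocks} of sizes between $L/\eta$ and $3L/\eta$. We use the tests with the following values.
\begin{enumerate}[(T1)]
\item $\sum_{f\in\cH_1(\{u,v\})}x_fW_f$, for distinct $u,v\in V$.
\item $\sum_{F\in\cL_e}\sum_{f\in F,\,f\ni v}x_fX_{F-f}W_f$, for $e\in\cH_1$ and $v\in V$.
\item $\sum_{F\in\cL_e}\sum_{f\in F}x_fX_{F-f}W_f$, for $e\in\cH$.
\item $\sum_{F\in\cL_e,\,F'\in\cL_{e'}}\sum_{f\in F\cap F'}x_fX_{(F\cup F')-f}W_f$, for disjoint $e,e'\in\cH_1$ that are not close.
\item $\sum_{f\in\cH_2(y)}x_f\sum_{F\in\cL_f,\,F\ni h}X_{F-h}$, for $y\in P$ and $h\in\cH_1$.
\item $\sum_{D\in\cD_y}x^{D\cap\cH_2}X_{D\cap\cH_1}\prod_{y'\in V_P(D)-y}(\eta Y_{y'})$, for $y\in P$.
\item $\sum_{y\in P'}Y_y$, for each block $P'$.
\end{enumerate}

\begin{lemma}\label{lem:norms}
Let $\xi=\eu^s(\eta\eu^s)^\kappa/L$. For the tests \textup{(T1)--(T7)}, $\|\omega\|_s$ is at most, respectively,
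\begin{gather*}
\tilde O(\xi),\qquad \tilde O(\xi),\qquad \sum_{F\in\cL_e}|F|\beta_s^{|F|-1}x^F+\tilde O(\xi),\qquad O(\phi)+\tilde O(\xi),\\
\tilde O(1/L),\qquad O(1/A)+\tilde O(1/L),\qquad |P'|+\tilde O(1/\eta).
\end{gather*}
\end{lemma}

\begin{proof}
Fix a history. It has $\tilde O(1)$ subsets of bounded size, and the powers of $\beta_s$ are $O(1)$. Note that $\delta\le\xi$.

Suppose $\psi\colon\cH_1\to[0,\infty)$ satisfies
\begin{equation}\label{eq:psi}
\psi(f)\lesssim1\ \text{ for all }f,\qquad \sum_{f\ni v}x_f\psi(f)\lesssim\delta\ \text{ for all }v.
\end{equation}
Split the edges that are not fresh according to $j=|f\cap U_0|$. Using (R5) for $j=0$, \eqref{eq:psi} for $j=1$ and (H2) for $j\ge2$, we get
\begin{equation}\label{eq:stale}
\sum_{f\text{ not fresh}}x_f\psi(f)\cost(f)\lesssim K\Big(\delta+\delta\eu^s+\sum_{j=2}^k\delta_j\eu^{js}\Big)\lesssim\xi .
\end{equation}
The last step holds because $\eta\eu^s\le1$ implies $\eta^{\max\{\kappa,j-1\}}\eu^{(j-1)s}\le(\eta\eu^s)^\kappa$.

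For (T1), apply~\eqref{eq:stale} to the indicator of $\cH_1(\{u,v\})$. The fresh edges contribute at most $2\delta$.

For (T2) and (T3), let
\[
\psi_e(f)=\sum_{F\in\cL_e,\,F\ni f}x^{F\setminus(S_0+f)},
\]
and group its terms by $S=(F-f)\cap S_0$. By (C2) applied to $S+f$,
\[
\psi_e(f)\le\tilde O(\delta)+|\{S\subseteq S_0-f:S+f\in\cL_e\}|\lesssim1 .
\]
Multiply by $x_f$ and sum over $f\ni v$. Using (R2) for the first term, (C3) for $S=\emptyset$ and (C2) for $S\ne\emptyset$, we see that $\psi_e$ satisfies~\eqref{eq:psi}. Together with~\eqref{eq:stale}, this settles (T2). By (C2) applied to $S$, the terms with $S\neq\emptyset$ contribute $\tilde O(\delta)$ to $\sum_fx_f\psi_e(f)$. The remaining terms of (T3), those with $f$ fresh and $S=\emptyset$, give at most the stated main term.

For (T4), fix $F$ and $f$. The sum over $F'$ is $O(\psi_{e'}(f))$, computed with $S_0\cup F$ in place of $S_0$, and so is $\tilde O(1)$. By the previous paragraph and symmetry, the terms in which $f$ is not fresh or $(F\cup F')-f$ meets $S_0$ contribute $\tilde O(\xi)$. The rest contribute $O(\sum_{F\cap F'\ne\emptyset}x^{F\cup F'})$. In this sum the pairs with $F=F'$ give at most $2\phi$ by (R5). For the pairs with $F'\not\subseteq F$, choose $F$ and then $F\cap F'$, and apply (C2) to obtain $O((\Gamma+2)\delta)$. The pairs with $F\not\subseteq F'$ are symmetric.

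For (T5), group the terms by $(F\cap S_0)+h$ and apply (D2). For (T6), the terms in which $D$ avoids $S_0$ and $V_P(D)-y$ avoids $U_0$ give $O(1/A)$ by (D1). In every term $\eta^{|O|}\cost(O)\le1$. So the terms meeting $S_0$ give $\tilde O(1/L)$ by (D2), and the others give $\tilde O(1/L)$ by (D3). Finally, the bound for (T7) is $|P'|+|U_0|\eu^s$.
\end{proof}

\subsection{Potentials}

Fix a non-zero test $\omega$ and $s\in(0,T]$, and consider a sequence $\pi=((S_a,O_a))_{a=1}^m$. The history of its $a$th term consists of the union $S_0$ of the earlier sets $S_b$, the union $U_0$ of the vertex sets of the earlier objects, and the set $F_0$ of earlier objects that are edges. Put
\[
\omega(\pi)=\prod_a\omega(S_a,O_a)\cost(O_a),\qquad S(\pi)=\bigcup_aS_a,
\]
where each cost refers to the history of its own term. Let $\cO(\pi)\subseteq\cH_1^+$ contain $O_a$ if this is a fresh edge, and otherwise the slack edges at the vertices of $O_a\setminus U_0$, for each $a$. The members of $\cO(\pi)$ are pairwise disjoint, and no two are close.

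Suppose $t\le s$ and $B_f\le K$ for all $f\in\cH_1$. Apply~\eqref{eq:W} to each edge $O_a$ that is not fresh, and bound each resulting factor $Y_v$ with $v\in U_0$ by $\eu^s$; do the latter also for objects that are vertex sets. This gives
\begin{equation}\label{eq:moment}
\Phi_\omega(t)^m\le\sum_\pi\omega(\pi)X_{S(\pi)}\prod_{o\in\cO(\pi)}W_o .
\end{equation}
Call $\pi$ \emph{admissible} if $S(\pi)\cap\cO(\pi)=\emptyset$ and the members of $S(\pi)\cup\cO(\pi)$ are pairwise disjoint, with no two close. Since close pairs are conflicts, only admissible sequences contribute to~\eqref{eq:moment}. For $t\le s$ define $\lambda_g=(1+\theta)x_g(\eu^{-t}-\eu^{-s})$ and
\begin{gather*}
\Pi_\pi=\prod_{g\in S(\pi)}(X_g+\lambda_gW_g)\prod_{o\in\cO(\pi)}W_o,\\
Z_{\omega,s}=\frac{\eu^{s-t}}{((1+\theta)\|\omega\|_s)^m}\sum_{\pi\text{ admissible}}\omega(\pi)\Pi_\pi .
\end{gather*}
Keep $Z_{\omega,s}$ constant after time $s$. We take this potential for each non-zero test in (T1)--(T7) and each \emph{grid time} $s$, meaning $T$ or a positive multiple of $\theta$ below $T$.

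Next put $\Sigma_y=\sum_{f\in\cH_2(y)}x_f\eu^{-\gamma_f}B_f$ for $y\in P$. For each of the variables $U=\rho_f$ and $U=\Sigma_y$, take the two potentials
\[
Z_U^\pm=\eu^{T-t}(1+\theta)^{-m}(U/U(0))^{\pm m}.
\]
Initially $\Pi_\pi=\prod_{g\in S(\pi)}\beta_sx_g$. Summing over the terms of $\pi$ from last to first shows that $\sum_\pi\omega(\pi)\Pi_\pi(0)\le\|\omega\|_s^m$. So every potential satisfies
\begin{equation}\label{eq:initial}
Z(0)\le N(1+\theta)^{-m}\le N\eu^{-\Lambda^2/2}.
\end{equation}

\subsection{Consequences of small potentials}

Call a time \emph{good} if all potentials have been below $1$ up to and including that time. At good times $(1+\theta)^{-1}<\rho_f<1+\theta$ and $\Sigma_y>1/4$. Put
\[
\zeta=(\eta\eu^t)^\kappa/\sqrt L,\qquad \mu=\eta\eu^t/6,\qquad\text{so that}\quad \zeta/\mu^\kappa=O(L^{-1/2}).
\]

\begin{lemma}\label{lem:good}
The following hold at every good time $t$.
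\begin{enumerate}[\upshape(i)]
\item $\Phi_\omega(t)\le(1+\theta)\|\omega\|_s$ for all our tests and all grid times $s\ge t$.
\item $B_e\le\eu^{\gamma_e+3}$ and $w(\cB(e))\lesssim1$ for $e\in\cH$. Also $\sum_{g\in\cH_1^+,\,g\sim f}w_g\lesssim1$ for $f\in\cH_1^+$.
\item $w(\cH_1(\{u,v\}))\le\zeta$ for $u\ne v$, and $b_v^h\le(k+1)\zeta$.
\item $w(\cK(o)\cap\cK(o'))=O(\phi)$ for disjoint $o,o'\in\cH_1^+$ that are not close.
\item $1/Y_v\le\eu^{-t}+2\sigma_v$ and $w_{\bar v}\ge\mu$ for uncovered $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
As long as all $B_e\le K$, statement (i) follows from~\eqref{eq:moment} and $Z_{\omega,s}<1$. Choose a grid time $s\in[t,t+\theta]$. Then $\beta_s\le1-\eu^{-t}+2\theta$, and $w_f\le(1+\theta)\eu^{-t}x_fW_f$ for $f\in\cH_1$. So (T3) and Lemma~\ref{lem:norms} give
\[
w(\cB(e))\le(1+\theta)^2\eu^{-t}\sum_{F\in\cL_e}|F|(1-\eu^{-t}+2\theta)^{|F|-1}x^F+\zeta .
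\]
The right side is $\tilde O(1)$, and its integral over $[0,T]$ is at most
\[
(1+O(\theta))(\gamma_e+2)+T/\sqrt L<\gamma_e+3 .
\]
Since $B_e$ increases only continuously, it therefore never reaches $\eu^{\gamma_e+3}\le K$. This proves (i) and, with Lemma~\ref{lem:exact}, (ii).

In the same way, (T1), (T2) and (T4) give
\[
w(\cH_1(\{u,v\}))\le\zeta,\qquad w(\cB(e)\cap\cH_1(v))\le\zeta,\qquad w(\cB(e)\cap\cB(e'))=O(\phi)
\]
for the relevant $u,v,e,e'$. The first two bounds imply (iii), and all three imply (iv), as $\zeta\le\phi$.

For (v), Lemma~\ref{lem:exact} shows that $a=1/Y_v$ satisfies $\dot a=-a(1-w_{\bar v})=-a+\sigma_v\rho_{\bar v}$. Hence $a\le\eu^{-t}+2\sigma_v$. Since $\sigma_v\ge\eta$ and $\eta\le\eu^{-t}$, we obtain
\[
w_{\bar v}\ge\frac{\sigma_v}{2(\eu^{-t}+2\sigma_v)}\ge\mu .\qedhere
\]
\end{proof}

\subsection{Bounding the corrections}

\begin{lemma}\label{lem:corr}
At good times, every $g\in\cH_1^+$ satisfies $\max_h|c_g^h|\lesssim L^{-1/2}$ and $\sum_hw_h(c_g^h)^2\lesssim L^{-1/2}$.
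\end{lemma}

\begin{proof}
By Lemma~\ref{lem:good}(ii) and (iii), every uncovered $v$ satisfies
\begin{equation}\label{eq:bvar}
\sum_{h\not\ni v}w_h(b_v^h)^2\le(k+1)\zeta\sum_{f\in\cH_1^+(v)}w_f\,w(\cK(f))\lesssim\zeta .
\end{equation}
If $\kappa=2$, the two quantities in the lemma are therefore $O(\zeta/\mu)$ and $\tilde O(\zeta/\mu^2)$, as required.

Let $\kappa=1$, and let $G=\sum_{f\in\cH_1^+}w_f\one_f\one_f^{\mathsf T}$, indexed by the uncovered vertices. Its diagonal entries are $1$. The other entries of any row lie in $[0,\zeta]$ and sum to less than $k$, so they form a vector of Euclidean norm at most $\sqrt{k\zeta}$. This last bound also holds for $G_h$, whose diagonal entries are $1-b_v^h\ge1/2$. By Lemma~\ref{lem:good}(v), all eigenvalues of $G$ and $G_h$ are at least $\mu$.

We have $\|\mathbf b^h\|_\infty=O(\zeta)$ and $\|\mathbf b^h\|_1\lesssim1$. So $\|\mathbf b^h\|_2\lesssim\sqrt\zeta$ and $\|\mathbf a^h\|_2\lesssim\sqrt\zeta/\mu$. Row $v$ of the equation $G_h\mathbf a^h=\mathbf b^h$ now gives
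\[
|a_v^h|\le2\big(b_v^h+\sqrt{k\zeta}\,\|\mathbf a^h\|_2\big)\lesssim\zeta/\mu .
\]
This proves the first bound. Extend $\mathbf a^h$ by zero on $h$, and note that $|\mathbf a^h(f)|\le1$ for all alive $f$.

For the second bound, the key identity is
\begin{equation}\label{eq:key}
G\mathbf a^h=\mathbf r^h:=\sum_{f\in\cH_1^+,\,f\sim h}w_f\big(1+\mathbf a^h(f)\big)\one_f-\one_h .
\end{equation}
At a vertex outside $h$ this is the equation $G_h\mathbf a^h=\mathbf b^h$. At a vertex of $h$ it is Lemma~\ref{lem:exact}, because every edge $f$ at that vertex has $f\sim h$.

Fix an alive $g$ and put $\mathbf z=G^{-1}(I-G)\one_g$. Then $G^{-1}\one_g=\one_g+\mathbf z$, and
\[
\sum_{f\in\cH_1^+}w_f\,\mathbf z(f)^2=\mathbf z^{\mathsf T}G\mathbf z\le\|(I-G)\one_g\|_2^2/\mu\le k^3\zeta/\mu .
\]
For alive $h\not\sim g$, identity~\eqref{eq:key} gives $c_g^h=\langle\one_g,\mathbf r^h\rangle+\langle\mathbf z,\mathbf r^h\rangle$. The first term has absolute value at most $2\sum_{v\in g}b_v^h$. For the second, the Cauchy--Schwarz inequality and Lemma~\ref{lem:good}(ii) give
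\[
\langle\mathbf z,\mathbf r^h\rangle^2\lesssim\sum_{f\sim h}w_f\,\mathbf z(f)^2+\mathbf z(h)^2 .
\]
Multiplying by $w_h$, summing over $h$ and using~\eqref{eq:bvar}, we obtain
\[
\sum_hw_h(c_g^h)^2\lesssim\zeta+\sum_{f\in\cH_1^+}w_f\,\mathbf z(f)^2\big(w(\cK(f))+1\big)\lesssim\zeta/\mu .\qedhere
\]
\end{proof}

\subsection{Drift of the potentials}

\begin{lemma}\label{lem:drift}
At good times, every potential has non-positive drift.
\end{lemma}

\begin{proof}
Each variable $U\in\{\rho_f,\Sigma_y\}$ satisfies $U^h=(1+c^h)U$ and $\dot U=-U\sum_hw_hc^h$ for suitable numbers $c^h$. We claim that $\max_h|c^h|$ and $\sum_hw_h(c^h)^2$ are $\tilde O(L^{-1/2})$. For $\rho_f$ this is Lemma~\ref{lem:corr}. For $\Sigma_y$ we have
\[
c^h=-\Sigma_y^{-1}\sum_{f\in\cH_2(y):\,h\in\cB(f)}x_f\eu^{-\gamma_f}B_f .
\]
Here $\eu^{-\gamma_f}B_f\le\eu^3$ and $\Sigma_y>1/4$, so (T5) gives $|c^h|\lesssim1/L$. Also $\sum_hw_h|c^h|\le\max_fw(\cB(f))\lesssim1$, and the claim follows. Hence for $p=\pm m$,
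\[
\cA(U^p)=U^p\sum_hw_h\big((1+c^h)^p-1-pc^h\big)\le O(m^2)\,U^p\sum_hw_h(c^h)^2\le U^p ,
\]
and so $\cA Z_U^\pm\le0$.

For $Z_{\omega,s}$ it suffices to show that $\cA\Pi\le\Pi$ at times $t<s$, where $\Pi=\Pi_\pi$ and $\pi$ is admissible. A chosen edge of $S(\pi)$ contributes the constant factor $1$. Let $S'$ be the set of unchosen edges of $S(\pi)$, and put $\cO'=S'\cup\cO(\pi)$. We may assume that all members of $\cO'$ are alive, since otherwise $\Pi$ stays zero. Let $\Pi_{-g}$ be $\Pi$ with the factor of $g\in S'$ omitted. Since $\dot\lambda_gW_g\le-w_g$,
\[
\dot\Pi\le\Pi\sum_{o\in\cO'}w(\cK(o))-\sum_{g\in S'}w_g\Pi_{-g}.
\]
Choosing an edge outside $\bigcup_{o\in\cO'}\cK(o)$ leaves $\Pi$ unchanged. Choosing an edge inside this union makes $\Pi$ zero, unless that edge is some $g\in S'$, in which case the new value is at most $\Pi_{-g}$. Therefore
\[
\cA\Pi\le\Pi\Big(\sum_{o\in\cO'}w(\cK(o))-w\Big(\bigcup_{o\in\cO'}\cK(o)\Big)\Big)\le\Pi\sum_{o\ne o'}w(\cK(o)\cap\cK(o')).
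\]
By admissibility and Lemma~\ref{lem:good}(iv), the last sum is $O(m^2\phi)\le1$.
\end{proof}

\subsection{Constructing the matching}

\subsubsection{Obtaining $\cM_1$}
By Lemmas~\ref{lem:good} and~\ref{lem:corr}, at good times the state is bounded, the slack weights are bounded below, and no jump makes any $\rho_f$ or $\Sigma_y$ less than half its previous value. So the process and the potentials are defined and bounded until a potential reaches $1$.

Join two potentials if the choice of some one edge can change both. This graph has maximum degree $N^{O(1)}$. For $\kappa=1$ there are only $N^{O(1)}$ potentials in all. For $\kappa=2$, choosing $h$ changes only variables indexed by $h$, by its neighbours, or by their vertices. By (R1), each potential involves $N^{O(1)}$ variables and each variable occurs in $N^{O(1)}$ potentials.

By~\eqref{eq:initial} and Lemmas~\ref{lem:drift} and~\ref{lem:LLL}, there is a trajectory on which $T$ is good. Let $\cM_1$ be its final matching. By Lemma~\ref{lem:good}(v) and (R2), every uncovered $y\in P$ has
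\begin{equation}\label{eq:Y}
9\eta Y_y\ge1 .
\end{equation}
So by (T7) each block $P'$ has at most $9\eta(1+\theta)(|P'|+\tilde O(1/\eta))\le10\eta|P'|$ uncovered vertices.

\subsubsection{Choosing $\cM_2$}
Call $f\in\cH_2$ \emph{safe} if $B_f>0$, that is, if no member of $\cL_f$ is contained in $\cM_1$. Since $\Sigma_y>1/4$ and $\eu^{-\gamma_f}B_f\le\eu^3$, the safe edges at any $y\in P$ have total weight at least $1/100$. Independently for each uncovered $y\in P$, choose a safe edge $f\in\cH_2(y)$ with probability proportional to $x_f$. Let $\cM_2$ be the set of chosen edges.

For each $D\in\cD$ with $D\cap\cH_1\subseteq\cM_1$ and $V_P(D)$ uncovered, consider the event $D\cap\cH_2\subseteq\cM_2$. It has probability at most $100^\ell x^{D\cap\cH_2}$, and depends only on the choices at $V_P(D)$. By~\eqref{eq:Y}, the events depending on a given $y$ have total probability at most $900^\ell$ times the value of (T6). This is $O(1/A)+\tilde O(1/L)\le1/(4\ell)$. By the Local Lemma, we can avoid all these events.

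Then $\cM_1\cup\cM_2$ is $\cD$-free, and hence is a matching by (S5). It is $\cC$-free because $\cM_1$ is $\cC$-free and the edges of $\cM_2$ are safe. It covers $P$, and $|\cM_2|\le10\eta|P|$. This proves Theorem~\ref{thm:main}.\qed

\appendix
\section{Proofs of applications}\label{app}

In this appendix $A$ is the constant of Theorem~\ref{thm:main}, and implicit constants may depend on all fixed parameters.

\subsection{Proof of Corollary~\ref{cor:JMS}}\label{app:JMS}

We first state the hypotheses, with $\tau$ in place of $\eps^4$. The number $d$ is sufficiently large and $|P\cup Q|\le\exp(d^\nu)$. The $k$-graph $\cH_1$ has degrees at most $d$, degrees at least $(1-d^{-\eps})d$ on $P$, and codegrees at most $d^{1-\eps}$. The family $\cC$ consists of subsets of $\cH_1$ and is $(d,\ell,d^{-\eps})$-sparse.

Each edge of $\cH_2$ has a fixed number $r$ of vertices in $R$. Let $d_2\ge1$ be the minimum degree of $\cH_2$ on $P$. Degrees in $R$ are at most $d^\tau d_2$, and codegrees between $P$ and $R$ are at most $d^{-\eps}d_2$.

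Conflicts in $\cD$ have size at most $\ell$. Among those in $\cD_y$ with $j_1$ edges of $\cH_1$ and $j_2\ge2$ edges of $\cH_2$:
\begin{itemize}
\item there are at most $d^{j_1+\tau}d_2^{j_2}$ in total;
\item at most $d^{j_1-i-\eps}d_2^{j_2}$ contain any given $i\ge1$ edges of $\cH_1$;
\item at most $d^{j_1-\eps}d_2^{j_2}$ lie in $\cD_{y'}$, for any given $y'\ne y$.
\end{itemize}
The conclusion is a $P$-perfect conflict-free matching with at most $d^{-\tau}|P|$ edges of $\cH_2$.

To prove it, discard conflicts that are not matchings, and add to $\cD$ the pairs required by (S5). Use weights $1/d$ on $\cH_1$ and $1/|\cH_2(y)|$ on $\cH_2(y)$. Take $\kappa=1$, $\Gamma=\ell^2$, $N=\exp((k+1)d^\nu)$, $A'=2A$ and $\eta=cd^{-\tau}$ for a small constant $c$. Then $L=O(d^{A\nu})$, so $\delta_k\ge\ell d^{-\eps}$ for large $d$. This gives (H1), (H2) and (C1)--(C4), while (H3) holds with equality and (N1) is clear. The added pairs contribute at most $rd^\tau$ to $x[\cD_y]$ and at most $rd^{-\eps}$ to $x[\cD_y\cap\cD_{y'}]$. Hence the sum in (D1) is $O(c)$, and those in (D2) and (D3) are $O(d^{-\eps})$. Apply Theorem~\ref{thm:main}.\qed

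\subsection{Proof of Theorem~\ref{thm:cover}}

We use the auxiliary hypergraph of~\cite{JMS}. Let $P=V(\cH)$, $Q=\emptyset$ and $\cH_1=\cH$, and let $R$ be a copy of $P$. For each $y\in e\in\cH$, put into $\cH_2$ the edge formed by $y$ and the copy of $e-y$ in $R$. Each edge of $\cH$ thus has $k+1$ lifts. Take as conflicts all lifts of members of $\cC$, and the pairs required by (S5).

Put $\kappa=2$, $\Gamma=\ell^2$ and $N=1/\alpha$, and use the parameter $\eta'=\alpha^{1/\max\{2,k-1\}}\log^{A+1}(1/\alpha)$. The weights are $1/d$ on $\cH_1$ and $2\eu^\Gamma/d$ on $\cH_2$. Then (H1)--(H3) and (C1)--(C4) hold. The sums in (N2) are $O(1)$, and that in (D1) is $O(\eta')$.

The sums in (D2) and (D3) are $O(\alpha)$. For lifted conflicts, fix $S$ or the reserve edge at $y'$, and then choose the reserve edge at $y$. If this does not complete the conflict, the second sparseness condition gives a factor $O(\alpha)$. If it does, there are at most $\alpha d$ choices for that edge, by the second or third condition. For pairs meeting in $R$, use the codegree bound on $\cH$.

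The matching given by Theorem~\ref{thm:main} projects to a $\cC$-free covering of $\cH$. It covers each vertex at most twice, and at most $10k\eta'n$ vertices twice. Its $\cH_1$-part is the required matching. So the theorem holds with exponent $A+2$.\qed

\subsection{Proof of Theorem~\ref{thm:plain}}

We may assume $\eta\le1/10$. Since $\Delta_2\ge(1-\eta)d/n$, we have $\eta\ge1/n$. Let $P$ be the vertex set, give all edges weight $1/d$, and give each vertex one singleton reserve edge of weight $1$. Apply Theorem~\ref{thm:main} with no conflicts, $\kappa=1$, $\Gamma=0$ and $N=2n^k$. This proves the statement with exponent $A+1$.\qed

\subsection{Proof of Theorem~\ref{thm:colour}}

Fix $\eps>0$, and put $q=(1+\eps)((r-1)\Delta/\log\Delta)^{1/(r-1)}$ and $q'=\eps q$. Let $P$ be the vertex set and $Q=R=\emptyset$. Give each $y\in P$ a singleton edge of $\cH_1$ of weight $1/q$ for each of $q$ colours. Give it also a singleton edge of $\cH_2$ of weight $1/q'$ for each of $q'$ further colours. The conflicts are the sets of $r$ singletons that colour an edge monochromatically. A $P$-perfect conflict-free matching is then a proper colouring with $(1+\eps)q$ colours.

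Take $k=1$, $\ell=r$, $\kappa=2$, $N=q$, $\eta=\log^{-2}q$ and $\Gamma=\Delta/q^{r-1}$. As $\log q\sim(\log\Delta)/(r-1)$, we have $\Gamma\le(\log q)/(1+\eps)$ for large $\Delta$, and so $\delta\ge1/q$. Conditions (H1), (H3) and (C1) are immediate. Linearity bounds the sum in (C2) by $1/q$ and that in (D3) by $1/q'$. Conditions (H2), (C3), (C4) and (D2) are vacuous. The sums in (N2) are $O(\log q)$, and that in (D1) is at most $\eta^{r-1}\Delta/(q')^{r-1}=o(1)$. Theorem~\ref{thm:main} therefore applies, and $\eps$ was arbitrary.\qed

\end{document}
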